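\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[What does it take to rule out a group for matrix multiplication?]
{What does it take to rule out a group\\ for matrix multiplication?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blasiak, Church, Cohn, Grochow, and Umans found two obstructions to proving
$\omega=2$ by embedding matrix multiplication in the algebra of a nonabelian
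group. We give short, elementary proofs of both, with explicit constants.
\begin{enumerate}
\item Their main theorem excludes nilpotent groups of bounded exponent whose
$p$-degrees have bounded variance or linear expectation. We prove it directly
from the definition of the simultaneous triple product property, without slice
rank, multiplicative matchings, tensor powers, or Jennings' theorem.
\item Their second theorem excludes triples of Young subgroups of $S_n$. We
replace its induction and case analysis by one double count and the inequality
of arithmetic and geometric means.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

The exponent $\omega$ of matrix multiplication is the infimum of those $\tau$
for which $O(n^\tau)$ arithmetic operations suffice to multiply two $n\times n$
matrices. It is widely conjectured to equal $2$, and a recent preprint
\cite{OAI} gives $\omega\le 9/4$ over the complex numbers. The group-theoretic
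approach \cite{CU,CKSU} obtains upper bounds on $\omega$ from subsets of a
finite group that have the simultaneous triple product property (STPP). Since
any finite group may be tried, one would like to know which ones are bound to
fail.

The solution of the cap set problem \cite{CLP,EG} led to a proof that abelian
groups of bounded exponent fail \cite{BCCGNSU}. Blasiak, Church, Cohn, Grochow,
and Umans \cite{BCCGU} then proved two negative results for nonabelian groups.
The purpose of this paper is to simplify their proofs.
\begin{enumerate}
\item We prove the main theorem for nilpotent groups
\cite[Theorem~3.19]{BCCGU}, which includes the one for $p$-groups
\cite[Theorem~3.8]{BCCGU}, under the original hypotheses
(Theorem~\ref{thm:main}). The gap above $2$ that we obtain is explicit and
holds for groups of every order.
\item We prove the theorem on Young subgroups \cite[Theorem~4.2]{BCCGU}, with
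a larger main term and a smaller error term than the original argument gives
(Theorem~\ref{thm:young}).
\end{enumerate}
Both proofs are complete apart from textbook facts.

\subsection{Techniques}

The route taken in \cite{BCCGU} for nilpotent groups has two halves. The first
is imported from \cite{BCCGNSU}. An STPP construction is made uniform in a
power of the group, thinned to a border multiplicative matching, and converted
to a true matching in a further power; the matching is then bounded by slice
rank. The second half bounds slice rank. It uses Jennings' description of the
powers of the augmentation ideal, Hoeffding's inequality, a lemma for each of
the two hypotheses, and a lemma on normal subgroups.

We stay inside the given group and bound the sum
$\sum_i(|S_i||T_i||U_i|)^{2/3}$ itself. An STPP construction is a graph whose
edges are labeled by group elements. Given a filtration of the group algebra,
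Gaussian elimination assigns a degree to each edge. Few edges have small
degree, and yet every triangle has small total degree. Averaging over triangles
gives the bound (Proposition~\ref{prop:filter}). This one argument replaces all
the steps that involve matchings or slice rank.

To construct the filtration we do not need to know the powers of the
augmentation ideal. We filter by the weight of words in suitable generators,
and weights add under concatenation. The only substantial point is that heavy
words vanish, which follows by looking at an extremal nonzero word
(Lemma~\ref{lem:words}).

For Young subgroups, the proof in \cite{BCCGU} removes a largest part and
inducts, treating three ranges for the size of that part separately. We instead
bound the order of each subgroup by a product over the $n$ points and average
over those points.

\subsection{Related work}

Several ingredients are borrowed. The generators and weights of
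Section~\ref{sec:words} are those of Jennings \cite{Jennings}, and
Lemma~\ref{lem:words} is a weak consequence of his theorem, proved here
directly. Petrov \cite{Petrov} used the same kind of commutator rewriting for
Heisenberg and unitriangular groups. The ratio of moments in
Theorem~\ref{thm:normal} was identified in \cite{BCCGU}, and the calculation
that produces it is the usual proof of Hoeffding's inequality. Passage from a
normal subgroup to the whole group appears in \cite{BCCGU} and in Sawin's paper
\cite{Sawin}, which credits the strategy to Umans.

Proposition~\ref{prop:filter} is closest to Strassen's theory of support
functionals \cite{Strassen}, from which it could also be deduced. Christandl,
Vrana, and Zuiddam \cite{CVZ} explain that theory and apply it to cap sets. We
take from it only the observation that the entries of a matrix product can be
given heights that cancel around every triangle. Leading terms are used in a
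similar way by Petrov \cite{Petrov} and by Sawin and Tao \cite{ST}. Our
contribution is to apply them to the STPP construction itself, where a short
direct argument gives everything that is needed.

\section{Preliminaries}

\subsection{The group-theoretic approach}

All groups are finite, and AM--GM denotes the inequality of arithmetic and
geometric means.

\begin{definition}[STPP \cite{CKSU}]
An \emph{STPP construction} in $G$ is a finite collection of triples of
nonempty subsets $S_i,T_i,U_i\subseteq G$ such that, for $s\in S_i$,
$t\in T_i$, $t'\in T_j$, $u\in U_j$, $u'\in U_k$, and $s'\in S_k$,
\[
(st^{-1})(t'u^{-1})(u's'^{-1})=1
\iff i=j=k,\ s=s',\ t=t',\ u=u'.
\]
We call $\sum_i(|S_i||T_i||U_i|)^{2/3}$ the \emph{value} of the construction.
\end{definition}

This is the convention of \cite[Definition~2.2]{BCCGNSU}. Inverting all the
sets gives the convention with inverses on the other side. The approach bounds
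$\omega$ through the inequality
\begin{equation}\label{eq:stpp}
\sum_i(|S_i||T_i||U_i|)^{\tau/3}\le\sum_j d_j^{\,\tau},
\end{equation}
where the $d_j$ are the degrees of the irreducible complex characters of $G$.
It is proved in \cite{CKSU} that \eqref{eq:stpp} holds at $\tau=\omega$. To
show that a family of groups \emph{cannot achieve $\omega=2$}, we will find
$\tau_0>2$ such that every STPP construction in the family satisfies
\eqref{eq:stpp} for all $\tau\in[2,\tau_0]$.

\subsection{Constructions as labeled graphs}

Given an STPP construction, take disjoint copies of all the sets $S_i,T_i,U_i$
as vertices, with three \emph{classes} of directed edges
\[
E_1=\bigsqcup_i S_i\times T_i,\qquad
E_2=\bigsqcup_i T_i\times U_i,\qquad
E_3=\bigsqcup_i U_i\times S_i.
\]
Each index $i$ contributes one complete tripartite component. Give the edge
$\alpha=(y,z)$ the \emph{label} $g_\alpha=yz^{-1}\in G$. The STPP then says
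that for $(\alpha,\beta,\gamma)\in E_1\times E_2\times E_3$,
\begin{equation}\label{eq:triangle}
g_\alpha g_\beta g_\gamma=1\iff\alpha,\beta,\gamma\text{ form a triangle}.
\end{equation}
An equivalent formulation in terms of hypergraphs appears in \cite{Pratt}.

\section{Ruling out nilpotent groups by counting degrees}

We first show that a filtration of the group algebra bounds the value of every
STPP construction. We then state the main theorem, build a filtration from a
normal $p$-subgroup, and apply it to a Sylow subgroup.

\subsection{Filtrations of group algebras}

\begin{proposition}\label{prop:filter}
Let $\F$ be a field, and let $\F[G]=V_0\supseteq V_1\supseteq\dotsb$ be
subspaces with $V_jV_k\subseteq V_{j+k}$ and $V_{D+1}=0$. Let $B$ be a basis of
$\F[G]$, with integers $w(v)\ge0$ such that $v\in V_{w(v)}$ for each $v\in B$.
Then for $0<\lambda\le1$, every STPP construction in $G$ has value at most
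\[
\sum_{v\in B}\lambda^{w(v)-D/3}.
\]
\end{proposition}

\begin{proof}
Assign distinct powers of two $h(y)$ to the vertices $y$, and call $h(z)-h(y)$
the \emph{height} of the edge $(y,z)$. Distinct edges have distinct heights,
and the heights around a triangle sum to zero. A \emph{lift} of an edge
$\alpha$ is an element of $\F[G]$ of the form
\[
g_\alpha+(\text{a linear combination of labels of higher edges in the same class}).
\]
Let $\deg\alpha$ be the largest $k$ such that $V_k$ contains a lift of
$\alpha$.

\emph{Triangles have small degree.} Suppose
$(\alpha,\beta,\gamma)\in E_1\times E_2\times E_3$ is a triangle. Multiply
lifts of its three edges, in this order, and expand. Each term other than
$g_\alpha g_\beta g_\gamma$ comes from three edges of positive total height,
which cannot form a triangle. By \eqref{eq:triangle}, the coefficient of the
identity is therefore $1$, so the product is nonzero. Since $V_{D+1}=0$, we get
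\begin{equation}\label{eq:small}
\deg\alpha+\deg\beta+\deg\gamma\le D.
\end{equation}
In particular all degrees are finite, because every edge lies in a triangle.

\emph{Few edges have small degree.} Within a class $E_r$, the labels of the
edges of degree less than $k$ are linearly independent modulo $V_k$. Indeed, a
nontrivial combination lying in $V_k$ would, after scaling, be a lift of the
lowest edge that it involves. Thus for every $k$,
\[
\#\{\alpha\in E_r:\deg\alpha<k\}\le\dim(V_0/V_k)\le\#\{v\in B:w(v)<k\}.
\]
So the $j$th smallest degree in $E_r$ is at least the $j$th smallest of the
numbers $w(v)$, and hence
\begin{equation}\label{eq:few}
\sum_{\alpha\in E_r}\lambda^{\deg\alpha}\le\sum_{v\in B}\lambda^{w(v)}.
\end{equation}

\emph{Averaging.} Fix $i$ and put $(a,b,c)=(|S_i|,|T_i|,|U_i|)$. By
\eqref{eq:small} and AM--GM, each triangle in the $i$th component satisfies
\[
3(abc)^{2/3}\lambda^{D/3}\le
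ab\,\lambda^{\deg\alpha}+bc\,\lambda^{\deg\beta}+ca\,\lambda^{\deg\gamma}.
\]
The average of the right side over these $abc$ triangles is the sum of
$\lambda^{\deg}$ over all edges of the component. Sum over $i$, apply
\eqref{eq:few} to each of the three classes, and divide by $3\lambda^{D/3}$.
\end{proof}

\subsection{$p$-degrees and the main theorem}

Write $[g,h]=g^{-1}h^{-1}gh$. The \emph{$p$-lower central series} of a
nontrivial $p$-group $P$ is the fastest descending series of subgroups
$P=\Gamma_1\supseteq\Gamma_2\supseteq\dotsb$ with
\begin{equation}\label{eq:series}
[\Gamma_j,\Gamma_k]\subseteq\Gamma_{j+k}
\qquad\text{and}\qquad
g^p\in\Gamma_{pk}\ \text{ for all } g\in\Gamma_k.
\end{equation}
Its terms are characteristic subgroups, and its \emph{length} is the least
$\ell$ with $\Gamma_{\ell+1}=1$. By \eqref{eq:series}, each
$\Gamma_j/\Gamma_{j+1}$ is a vector space over $\F_p$.

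\begin{definition}[$p$-degrees \cite{BCCGU}]
If $|P|=p^n$, the \emph{$p$-degrees} of $P$ are the numbers
$r_j=\dim\Gamma_j/\Gamma_{j+1}$, which sum to $n$. Let $X_P$ be a random
variable equal to $j$ with probability $r_j/n$. A family of nilpotent groups
has \emph{bounded variance} if there is a constant $M$ with $\Var(X_P)\le M$
for all nontrivial Sylow subgroups $P$ of its members. It has \emph{linear
expectation} if there is a constant $c>0$ with $\E[X_P]\ge\ell/c$ for all such
$P$, where $\ell$ is the length of the series of $P$.
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
Consider a family of nontrivial nilpotent groups of exponent at most $q$ that
has either
\begin{enumerate}
\item bounded variance, in which case set $K=1+M$, or
\item linear expectation, in which case set $K=c$.
\end{enumerate}
Let $\epsilon=1/(18K\ln q)$. Then every STPP construction in a member $G$ of
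the family has value at most $|G|^{1-\epsilon}$ and satisfies \eqref{eq:stpp}
for all $\tau\in[2,2/(1-\epsilon)]$. In particular, the family cannot achieve
$\omega=2$.
\end{theorem}

Here $q\ge2$, and $K\ge1$ because $X_P\le\ell$, so $0<\epsilon<1$. The proof is
completed in Section~\ref{sec:proof}.

\subsection{Weighted words in a $p$-group}\label{sec:words}

Let $|P|=p^n>1$. Lift a basis of each $\Gamma_j/\Gamma_{j+1}$ to $\Gamma_j$,
and give these elements \emph{weight} $j$. List them as $g_1,\dotsc,g_n$, with
weights $w_1\le\dotsb\le w_n$. Descending through the series, we can write each
$g\in\Gamma_k$ as $g_1^{m_1}\dotsm g_n^{m_n}$, where $0\le m_i<p$, and $m_i=0$
whenever $w_i<k$.

Call $x_i=g_i-1\in\F_p[P]$ a \emph{letter} of weight $w_i$. A \emph{word} is a
finite sequence of letters, which we evaluate by multiplying them in $\F_p[P]$.
Its weight is the sum of the weights of its letters. The words
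$x_1^{m_1}\dotsm x_n^{m_n}$ with $0\le m_i<p$ are called \emph{standard}.
Substituting $g_i=1+x_i$ in the expression for $g$ and expanding shows that the
$p^n$ standard words span $\F_p[P]$, and so form a basis. It also shows the
following:
\begin{itemize}
\item[$(*)$] If $g\in\Gamma_k$, then $g-1$ is a linear combination of nonempty
words whose letters all have weight at least $k$.
\end{itemize}

\begin{lemma}\label{lem:words}
Every word of weight greater than $D=(p-1)\sum_i w_i$ is zero in $\F_p[P]$.
\end{lemma}

\begin{proof}
Only finitely many words are nonzero, since the ideal $I$ spanned by the
elements $g-1$ is nilpotent. (If $z$ is central of order $p$, induction applied
to $P/\langle z\rangle$ gives $I^k\subseteq(z-1)\F_p[P]$ for some $k$, and then
$I^{kp}=0$.) Choose a nonzero word $W$ that is as heavy as possible, then as
short as possible, then lexicographically first. It suffices to show that $W$
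is standard, since standard words have weight at most $D$.

Consider a block of two or more consecutive letters of $W$, of total weight
$k$. Replacing the block by any word that contains a letter of weight at least
$k$ gives zero, because the result is either heavier than $W$, or equally heavy
and shorter. Now use the identities
\[
x_i^p=g_i^p-1,\qquad
x_jx_i-x_ix_j=(1+x_i)(1+x_j)\bigl([g_j,g_i]-1\bigr).
\]
By \eqref{eq:series} and $(*)$, their right sides are combinations of words
that each contain a letter of weight at least $pw_i$ and $w_i+w_j$,
respectively. So if $W$ contained the block $x_i^p$, it would be zero. If it
contained a block $x_jx_i$ with $j>i$, swapping these two letters would leave
its product unchanged and make it lexicographically earlier. Neither is
possible, so $W$ is standard.
\end{proof}

\begin{theorem}\label{thm:normal}
Let $G$ be any finite group with a normal subgroup $P$ of order $p^n>1$, and
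put $\delta=n\,\E[X_P]^2/\E[X_P^2]$. Then every STPP construction in $G$ has
value at most $|G|\,e^{-\delta/18}$.
\end{theorem}

\begin{proof}
Let $V_k\subseteq\F_p[G]$ be spanned by the products $Wg$, where $g\in G$ and
$W$ is a word of weight at least $k$. Then $V_0=\F_p[G]$, and $V_{D+1}=0$ by
Lemma~\ref{lem:words}. Each $\Gamma_j$ is normal in $G$, so by $(*)$ the
conjugate $gx_ig^{-1}=gg_ig^{-1}-1$ is a combination of words of weight at
least $w_i$. The identity $(Wg)(W'g')=W(gW'g^{-1})gg'$ now gives
$V_jV_k\subseteq V_{j+k}$.

Apply Proposition~\ref{prop:filter} to the basis of products $Wg$, where $W$ is
standard and $g$ runs over coset representatives of $P$, with $w(Wg)$ the
weight of $W$. The value is at most
\[
|G|\prod_{i=1}^n\E\bigl[\lambda^{w_i(m-(p-1)/3)}\bigr],
\]
where $m$ is uniform on $\{0,\dotsc,p-1\}$. Take $\lambda=e^{-2\theta/(p-1)}$
with $\theta>0$. The variable $\xi=1-2m/(p-1)$ is symmetric about $0$ and lies
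in $[-1,1]$, so the $i$th factor is
\[
e^{-\theta w_i/3}\,\E\bigl[e^{\theta w_i\xi}\bigr]
\le e^{-\theta w_i/3}\cosh(\theta w_i)
\le e^{\theta^2w_i^2/2-\theta w_i/3}.
\]
We have $\sum_iw_i=n\E[X_P]$ and $\sum_iw_i^2=n\E[X_P^2]$. For
$\theta=\E[X_P]/(3\E[X_P^2])$, the exponents therefore sum to
$\delta/18-\delta/9=-\delta/18$.
\end{proof}

\begin{example}[Unitriangular groups]
For the group $G$ of $m\times m$ unitriangular matrices over $\F_p$, one has
$r_j=m-j$ for $1\le j<m$. Hence $\E[X_G]=(m+1)/3$ and $\E[X_G^2]=m(m+1)/6$,
which gives $\delta\ge2n/3$. Every STPP construction in $G$ thus has value at
most $|G|^{1-1/(27\ln p)}$.
\end{example}

\begin{remark}
The slice rank estimate of \cite[Theorem~3.11]{BCCGU} can also be read off,
although we do not need it. The subspace $J=V_{\lfloor D/3\rfloor+1}$ satisfies
$J^3=0$. Its codimension is at most
$\#\{v\in B:w(v)\le D/3\}\le\sum_v\lambda^{w(v)-D/3}\le|G|e^{-\delta/18}$, and
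the slice rank of multiplication in $\F_p[G]$ is at most three times this
codimension \cite[Lemma~2.1]{Sawin}.
\end{remark}

\subsection{Proof of the main theorem (Theorem~\ref{thm:main})}\label{sec:proof}

Choose a Sylow subgroup $P$ of $G$, of order $p^n$, with $n$ as large as
possible. It is normal because $G$ is nilpotent. The product of the primes
dividing $|G|$ divides the exponent of $G$, so $|G|\le q^n$. Write $X=X_P$.
Since $1\le X\le\ell$, the two hypotheses give, respectively,
\[
\E[X^2]\le\E[X]^2+M\le(1+M)\,\E[X]^2
\qquad\text{and}\qquad
\E[X^2]\le\ell\,\E[X]\le c\,\E[X]^2.
\]
In either case $\delta\ge n/K\ge\ln|G|/(K\ln q)$, so Theorem~\ref{thm:normal}
bounds the value by $|G|^{1-\epsilon}$. Finally, for
$2\le\tau\le2/(1-\epsilon)$,
\[
\sum_i(|S_i||T_i||U_i|)^{\tau/3}
\le\Bigl(\sum_i(|S_i||T_i||U_i|)^{2/3}\Bigr)^{\tau/2}
\le|G|=\sum_jd_j^2\le\sum_jd_j^{\,\tau},
\]
which is \eqref{eq:stpp}. \qed

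\section{Ruling out Young subgroups by averaging}

A partition of $\{1,\dotsc,n\}$ determines a \emph{Young subgroup} of $S_n$,
namely the permutations that map each part to itself. Three subgroups that form
an STPP construction with a single triple must meet pairwise in the identity.
For Young subgroups, this condition already forces them to be small.

\begin{theorem}\label{thm:young}
If $H_1,H_2,H_3$ are Young subgroups of $S_n$ with trivial pairwise
intersections, then
\[
\frac{n!}{(|H_1||H_2||H_3|)^{2/3}}\ge\Bigl(\frac4e\Bigr)^ne^{-4\sqrt n}.
\]
\end{theorem}

For $n\ge2$ this implies the bound $e^{cn-d\sqrt n\log n}$ of
\cite[Theorem~4.2]{BCCGU}, with $c=\ln4-1>0.38$ and $d=6$.

\begin{proof}
For a point $x$, let $a=a(x)$, $b=b(x)$, and $c=c(x)$ be the sizes of the parts
containing $x$ in the three partitions. Parts from two of the partitions share
at most one point, since otherwise the two subgroups would share a
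transposition. Summing over the parts $A$ of the first partition and $B$ of the
second gives
\[
\sum_xa(x)b(x)=\sum_{A,B}|A\cap B|\,|A|\,|B|\le\sum_{A,B}|A|\,|B|=n^2,
\]
and likewise for the other two pairs. Put $\sigma(x)=\sqrt{(ab+bc+ca)/3}$. The
average of $\sigma^2$ over all points is at most $n$, so the average of
$\sigma$ is at most $\sqrt n$.

At each point $abc\le\sigma^3$ by AM--GM, and $a+b+c\le ab+bc+ca=3\sigma^2$.
Therefore
\[
(a+1)(b+1)(c+1)\le\sigma^3+6\sigma^2+1\le(\sigma+2)^3.
\]
AM--GM also gives $k!\le((k+1)/2)^k$, so $|H_1|\le\prod_x(a(x)+1)/2$, and
similarly for $H_2$ and $H_3$. One more application of AM--GM, over the points,
yields
\[
(|H_1||H_2||H_3|)^{2/3}
\le\prod_x\Bigl(\frac{\sigma(x)+2}{2}\Bigr)^2
\le\Bigl(\frac{\sqrt n+2}{2}\Bigr)^{2n}
\le\Bigl(\frac n4\Bigr)^ne^{4\sqrt n}.
\]
The theorem follows from $n!\ge(n/e)^n$.
\end{proof}

The consequence for $\omega$ is drawn as in \cite{BCCGU}. The group $S_n$ has
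$e^{O(\sqrt n)}$ irreducible characters, so the largest degree satisfies
$d_{\max}^2\ge n!\,e^{-O(\sqrt n)}$. For large $n$, Theorem~\ref{thm:young}
then gives $(|H_1||H_2||H_3|)^{1/3}\le d_{\max}$. Thus \eqref{eq:stpp} holds
for every $\tau>0$ and places no restriction on $\omega$.

\section{Future directions}

Our proof does not settle the question, raised in \cite{BCCGU}, of whether
bounded exponent alone suffices in Theorem~\ref{thm:main}; see also the closing
conjecture of \cite{Petrov}. It does leave some freedom.
Theorem~\ref{thm:normal} allows any normal $p$-subgroup $P$, and its proof
works for any series from $P$ to $1$ that satisfies \eqref{eq:series} and
consists of normal subgroups of $G$. In a nilpotent group of bounded exponent,
can these always be chosen so that $\delta=\Omega(\log|G|)$?

For Young subgroups, one may ask for the best base in Theorem~\ref{thm:young}.
When $n$ is a square, the rows, columns, and symbols of a Latin square with $n$
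cells give three partitions for which the ratio is $e^{n+o(n)}$. The best base
therefore lies between $4/e$ and $e$.

\end{document}
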